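\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Self-similar semigroups]{On self-similarity of semigroups: removal of a zero and free products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20M35, 20E08; Secondary 20M18, 68Q70}
\keywords{Automaton semigroups, partial automata, virtual endomorphisms, free products.}

\begin{abstract}
We construct a semigroup $S$ which is not self-similar although $S^{0}$ is an automaton semigroup. This answers a question of Cain and shows that partial automata generate more semigroups than complete ones. We also prove that the free product of any two automaton semigroups is an automaton semigroup.
\end{abstract}

\maketitle

\section{Introduction}

A semigroup $S$ is \textit{self-similar} if it acts faithfully on the tree of words over a finite alphabet in such a way that all states of its elements belong to $S$. It is an \textit{automaton semigroup} if, in addition, some finite generating set contains the states of its own elements. No transitivity is assumed. When the elements are allowed to act by partial maps, we speak of \textit{partial self-similar} and \textit{partial automaton} semigroups.

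The behaviour of automaton semigroups under the standard constructions was first studied systematically by Cain \cite{Cain}. He proved that the semigroup $S^{0}$, obtained by adjoining a new zero to $S$, is an automaton semigroup whenever $S$ is, and he asked whether the converse holds. Brough and Cain \cite{BC2} excluded the obvious candidate for a counterexample, the free semigroup of rank one. D'Angeli, Rodaro and W\"{a}chter \cite{DRW} showed that the converse holds if and only if every partial automaton semigroup is an automaton semigroup. To our knowledge both forms of the question have remained open.

A counterexample requires an obstruction which is valid for all alphabets and yet disappears when a zero is adjoined. We find one in the theory of wreath products. Dantas and Sidki \cite{DS} proved that $\mathbb{Z}\wr \mathbb{Z}$ has no faithful transitive state-closed representation. Their key step is to translate finite supports away from each other, which shows that a non-degenerate virtual endomorphism of index $m$ preserves the subgroup of $m$th powers of the base group. Without transitivity the obstruction is lost, since degenerate virtual endomorphisms become available; indeed, $\mathbb{Z}\wr \mathbb{Z}$ is an automaton group \cite{DSS}. We attach to a suitable group an ideal which forbids the degenerate virtual endomorphisms in a complete action, but not in a partial one. The argument of \cite{DS} then applies and gives

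\begin{theorem}
There is an inverse monoid $S$, the union of two torsion-free solvable automaton groups, such that $S$ is a partial automaton semigroup and $S^{0}$ is an automaton semigroup, but $S$ is not self-similar. In particular, $S$ is not an automaton semigroup.
\end{theorem}

Our second result concerns the free product $S_{1}\star S_{2}$ in the category of semigroups, in which identity elements are not amalgamated. The question of closure under this operation also goes back to \cite{Cain}; see the survey \cite{RW}. Brough and Cain settled it when both factors have left identities \cite{BC1}, and later when both have idempotents or both are homogeneous \cite{BC2}. The strongest result so far is due to Brough, W\"{a}chter and Welker \cite{BWW}, who require a homomorphism from one factor to the other and leave the general case open. We remove this hypothesis.

\begin{theorem}
The free product of two automaton semigroups is an automaton semigroup. The same is true for self-similar semigroups, for partial automaton semigroups and for partial self-similar semigroups.
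\end{theorem}

The problem of finding two self-similar semigroups with no homomorphism between them was also left open in \cite{BWW}. We give such a pair of automaton semigroups at the end of Section 4, so Theorem 2 covers new cases.

\section{Preliminaries}

We fix the notation for actions on trees and quote the two results which will be used without proof. Maps act on the right.

\subsection{Recursions}

1. Let $Y$ be a finite non-empty alphabet and $P$ a semigroup. The partial maps $Y\rightarrow Y\times P$ form a semigroup $W(Y,P)$. Its product is as follows: if $\xi :y\mapsto (y',p)$ and $\eta :y'\mapsto (y'',q)$, then $\xi \eta :y\mapsto (y'',pq)$; in all other cases $\xi \eta $ is undefined at $y$. A \textit{recursion} for a semigroup $S$ is a homomorphism $S\rightarrow W(Y,S)$, which we write as $s:y\mapsto (y^{s},s_{y})$. Thus
\begin{equation}
y^{ss'}=(y^{s})^{s'},\qquad (ss')_{y}=s_{y}\,s'_{y^{s}}.  \label{rec}
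\end{equation}
The recursion is \textit{complete} if all these maps are everywhere defined.

2. A recursion extends to the set $Y^{\ast }$ of words by
\begin{equation*}
(yv)^{s}=y^{s}\,v^{s_{y}},\qquad s_{yv}=(s_{y})_{v},
\end{equation*}
where $s$ fixes the empty word and $s_{v}=s$ for $v$ empty. This is an action of $S$ on $Y^{\ast }$ by partial maps. Those elements $s_{v}$ which are defined are the \textit{states} of $s$. A subset of $S$ is \textit{state-closed} if it contains the states of its elements. The recursion is \textit{faithful} if distinct elements induce distinct partial maps.

3. In these terms, $S$ is partial self-similar if it has a faithful recursion. It is a partial automaton semigroup if, for some faithful recursion, it has a finite state-closed generating set; this set is then the state set of a generating automaton. The word ``partial'' is dropped when the recursion can be chosen complete.

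4. Recursions for $S$ on disjoint alphabets combine into a recursion on their union. Also, any two homomorphisms $S_{i}\rightarrow W(Y,S_{1}\star S_{2})$, $i=1,2$, extend uniquely to a recursion for $S_{1}\star S_{2}$.

\begin{lemma}[\cite{BWW}]
\label{hom}
Let $S_{1},S_{2}$ both belong to one of the four classes in Theorem 2. If there is a homomorphism from one of them to the other, then $S_{1}\star S_{2}$ belongs to the same class. This applies in particular if one of them contains an idempotent.
\end{lemma}

\subsection{Virtual endomorphisms}

1. A \textit{virtual endomorphism} of a group $G$ is a homomorphism into $G$ from a subgroup of finite index. Let $f_{i}:G_{i}\rightarrow G$ be finitely many virtual endomorphisms and let $D_{i}$ be a right transversal of $G_{i}$ in $G$. The disjoint union of the $D_{i}$ carries the complete recursion
\begin{equation}
g:d\mapsto \left( d',(dgd'^{-1})^{f_{i}}\right) ,\quad \text{where }d,d'\in D_{i}\text{ and }G_{i}dg=G_{i}d'.  \label{ve}
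\end{equation}

\begin{lemma}[{\cite[Proposition A]{DSS}}]
\label{core}
The kernel of the action defined by (\ref{ve}) is the largest normal subgroup $K$ of $G$ such that $K\leq G_{i}$ and $K^{f_{i}}\leq K$ for all $i$.
\end{lemma}

2. A group is an \textit{automaton group} if it acts faithfully, by a recursion of this kind, and is generated by a finite state-closed set. The states of $g^{-1}$ are the inverses of the states of $g$. So we may enlarge this set to a finite state-closed set which generates the group as a semigroup.

\section{Proof of Theorem 1}

Let $X$ be the integral Heisenberg group, that is, $\mathbb{Z}^{3}$ with the product
\begin{equation*}
(p,q,r)(p',q',r')=(p+p',\,q+q',\,r+r'+pq').
\end{equation*}
Put $a=(1,0,0)$, $b=(0,1,0)$ and $z=(0,0,1)$. Then $z$ is central and $[a^{m},b^{m}]=z^{m^{2}}$ for all $m$. Let $R=\mathbb{Z}[1/2]$, and let $A$ be the additive group of finitely supported functions $X\rightarrow R$. Denote by $\delta \in A$ the characteristic function of the identity of $X$. Define
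\begin{equation*}
G=A\rtimes (X\times \langle t\rangle ),\qquad \alpha ^{x}(w)=\alpha (wx^{-1}),\quad \alpha ^{t}=2\alpha ,
\end{equation*}
where $t$ has infinite order, $\alpha \in A$ and $x,w\in X$. Thus $G$ is the wreath product $R\wr X$ extended by multiplication by $2$. It is torsion-free and solvable, and it is generated by $\delta $, $t$ and $X$.

Let $H$ be a copy of $X$, disjoint from $G$. As $z$ is central, the map
\begin{equation*}
\varphi :G\rightarrow H,\qquad \alpha \,x\,t^{k}\mapsto xz^{-k}
\end{equation*}
is a homomorphism. Its kernel is $N=A\langle zt\rangle $. Our semigroup is
\begin{equation*}
S=G\cup H,\qquad g\cdot h=g^{\varphi }h,\quad h\cdot g=hg^{\varphi }\quad (g\in G,\ h\in H),
\end{equation*}
with the given products inside $G$ and inside $H$. It is an inverse monoid in which $H$ is an ideal. Its only idempotents are the identities $e_{G}$, $e_{H}$ of the two groups, and $s\mapsto se_{H}$ is a homomorphism from $S$ onto $H$.

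The first two lemmas below give the positive assertions of the theorem, and the last three give the negative one. The recursion for $G$ is modelled on that for $\mathbb{Z}\wr \mathbb{Z}$ in \cite{DSS}. It incorporates the known actions of the Heisenberg group \cite{Nek} and of the group $BS(1,2)$ \cite{BS}.

\begin{lemma}
\label{aut}
$X$ and $G$ are automaton groups.
\end{lemma}

\begin{proof}
(1) The map $\sigma :(p,q,r)\mapsto (2p,2q,4r)$ is an injective endomorphism of $X$, and $\bigcap_{n}X^{\sigma ^{n}}=1$. The set
\begin{equation*}
D_{1}=\{(i,j,k)\mid 0\leq i,j\leq 1,\ 0\leq k\leq 3\}
\end{equation*}
is a right transversal of $X^{\sigma }$ in $X$. By Lemma \ref{core}, the virtual endomorphism $\sigma ^{-1}$ defines a faithful recursion for $X$ on $D_{1}$. If $(p,q,r)$ sends the letter $(i,j,k)$ to $(i',j',k')$ with state $(p',q',r')$, then
\begin{equation*}
2p'=p+i-i',\qquad 2q'=q+j-j',\qquad 4r'=r+k-k'+iq-2p'j'.
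\end{equation*}
Hence the finite generating set $E=\{(p,q,r)\mid |p|,|q|\leq 1,\ |r|\leq 2\}$ is state-closed.

(2) For $\alpha \in A$, let $\varepsilon (\alpha )$ be the sum of the values of $\alpha $, and define $\alpha '\in A$ by $\alpha '(w)=\alpha (w^{\sigma })$. Consider the subgroups
\begin{equation*}
G_{1}=AX^{\sigma }\langle t\rangle ,\qquad G_{2}=\{\alpha \,x\,t^{k}\mid \varepsilon (\alpha )\in 3R\}.
\end{equation*}
They have right transversals $D_{1}$ and $D_{2}=\{0,\delta ,2\delta \}$ respectively. Define $f_{i}:G_{i}\rightarrow G$ by
\begin{equation*}
f_{1}:\alpha \,x^{\sigma }t^{k}\mapsto \alpha '\,x\,t^{k},\qquad f_{2}:\alpha \,x\,t^{k}\mapsto \left( \tfrac{1}{3}\varepsilon (\alpha )\delta \right) t^{k}.
\end{equation*}
These are homomorphisms, because $(\alpha ^{x^{\sigma }})'=(\alpha ')^{x}$ and $\varepsilon (\alpha ^{x})=\varepsilon (\alpha )$. We use the recursion (\ref{ve}) on the disjoint union of $D_{1}$ and $D_{2}$.

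The states of $x\in X$ at the letters of $D_{1}$ are those found in (1), and its states at the letters of $D_{2}$ are trivial. Now let $g=(c\delta )t^{-1}$, where $c$ is an integer and $|c|\leq 2$. The state of $g$ at $d\in D_{1}$ is $g$ if $d=1$, and is $t^{-1}$ otherwise. If $g$ sends $i\delta \in D_{2}$ to $j\delta $, then its state there is $(c'\delta )t^{-1}$, where $c'=(i+c-2j)/3$. Here $c'\in R\cap \frac{1}{3}\mathbb{Z}=\mathbb{Z}$ and $|c'|\leq 2$. Therefore
\begin{equation*}
E\cup \{(c\delta )t^{-1}\mid c\in \mathbb{Z},\ |c|\leq 2\}
\end{equation*}
is a finite state-closed generating set of $G$.

(3) Let $K$ be the kernel of the action. Since $K$ is $f_{1}$-invariant, the $X$-component of each of its elements lies in every $X^{\sigma ^{n}}$. So $K\leq A\langle t\rangle $. Suppose $K\neq 1$. As $[\delta ,\alpha t^{k}]=(2^{k}-1)\delta $, there is a non-zero $\alpha \in K\cap A$. After conjugating by an element of $X$, we may assume $c=\alpha (1)\neq 0$. For large $n$, the support of $\alpha $ meets $X^{\sigma ^{n}}$ only in $1$. Then $f_{1}^{n}$ sends $\alpha $ to $c\delta $, and so $c\delta \in K$. Repeated application of $f_{2}$ now gives $c\in \bigcap_{n}3^{n}R=0$, a contradiction.
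\end{proof}

\begin{lemma}
\label{zero}
$S$ is a partial automaton semigroup and $S^{0}$ is an automaton semigroup.
\end{lemma}

\begin{proof}
Take the faithful recursions for $G$ and $H$ given by Lemma \ref{aut}, on disjoint alphabets $Y_{G}$ and $Y_{H}$. On $Y_{G}$, keep the recursion for $G$ and leave the elements of $H$ undefined. On $Y_{H}$, let $s\in S$ have the same images and states as $se_{H}\in H$. Since $H$ is an ideal and $s\mapsto se_{H}$ is a homomorphism, this is a recursion for $S$ on $Y=Y_{G}\cup Y_{H}$.

Words over $Y_{G}$ distinguish the elements of $G$ from one another and from those of $H$. Words over $Y_{H}$ distinguish the elements of $H$. So the recursion is faithful. Choose finite state-closed semigroup generating sets $\Omega _{G}$ of $G$ and $\Omega _{H}$ of $H$. Every element of $H$ has finitely many states, so we may assume $\Omega _{G}^{\varphi }\subseteq \Omega _{H}$. Then $\Omega _{G}\cup \Omega _{H}$ is state-closed and generates $S$.

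For $S^{0}=S\cup \{\mathbf{0}\}$ we use the usual completion by a sink; compare \cite{DRW}. Add a letter $\bot $. Put $s:y\mapsto (\bot ,\mathbf{0})$ whenever $s=\mathbf{0}$, or $y=\bot $, or $y^{s}$ was undefined. The rules (\ref{rec}) still hold: if one of these cases occurs for $s$ or for $s'$, then both sides give $(\bot ,\mathbf{0})$. For $s\in S$ and $v\in Y^{\ast }$, the new image $v^{s}$ equals the old one if that was defined, and contains $\bot $ otherwise. Moreover, only $\mathbf{0}$ sends the letters of $Y_{H}$ to $\bot $. Thus we have a faithful complete recursion, with the state-closed generating set $\Omega _{G}\cup \Omega _{H}\cup \{\mathbf{0}\}$.
\end{proof}

The next lemma is the separation of supports of Dantas and Sidki \cite[Lemma 5]{DS}, in the form which we need.

\begin{lemma}
\label{supp}
Let $1\neq x\in X$, and let $A_{0}$ be an $x$-invariant subgroup of finite index in $A$ which contains $mA$, where $m\geq 1$. If a homomorphism $f:A_{0}\rightarrow A$ commutes with the action of $x$, then $(mA)^{f}\leq mA$.
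\end{lemma}

\begin{proof}
Let $\alpha \in A$ and $\beta =(m\alpha )^{f}$. As $A/A_{0}$ is finite, we have $\alpha ^{x^{n}}-\alpha \in A_{0}$ for infinitely many $n$. For these $n$,
\begin{equation*}
\beta ^{x^{n}}-\beta =\left( m(\alpha ^{x^{n}}-\alpha )\right) ^{f}=m\left( \alpha ^{x^{n}}-\alpha \right) ^{f}\in mA.
\end{equation*}
Since $x$ has infinite order, the finite supports of $\beta ^{x^{n}}$ and $\beta $ are disjoint for all but finitely many $n$. Hence every value of $\beta $ lies in $mR$.
\end{proof}

\begin{lemma}
\label{rigid}
Let $G_{0}$ be a normal subgroup of finite index $m$ in $G$, and let $f:G_{0}\rightarrow G$ be a homomorphism such that $(N\cap G_{0})^{f}\leq N$. Then $(mA)^{f}\leq mA$.
\end{lemma}

\begin{proof}
The subgroup $G_{0}$ contains all $m$th powers, so $A_{0}=A\cap G_{0}$ contains $mA$. By normality, $A_{0}=A_{0}^{t}=2A_{0}$. Hence the image of $A_{0}^{f}$ in the torsion-free polycyclic group $G/A$ is a free abelian group of finite rank in which every element is a square. This image is therefore trivial; that is, $A_{0}^{f}\leq A$.

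We may assume that $\beta =\alpha ^{f}\neq 0$ for some $\alpha \in A_{0}$. Write $(t^{m})^{f}\in Axt^{k}$, with $x\in X$. Applying $f$ to the equation $\alpha ^{t^{m}}=2^{m}\alpha $ gives
\begin{equation*}
2^{k}\beta ^{x}=2^{m}\beta .
\end{equation*}
So $x$ preserves the finite non-empty support of $\beta $. It follows that $x=1$, and then that $k=m$.

Put $n=m^{2}$. Since $z^{n}=[a^{m},b^{m}]$ is a commutator of elements of $G_{0}$, its image under $f$ lies in $AX$; say $(z^{n})^{f}\in Aw$, with $w\in X$. Then
\begin{equation*}
\left( (zt)^{n}\right) ^{f}=(z^{n})^{f}\left( (t^{m})^{f}\right) ^{m}\in Awt^{n}.
\end{equation*}
By hypothesis this element lies in $N=A\langle zt\rangle $, which forces $w=z^{n}$. Thus the restriction of $f$ to $A_{0}$ commutes with the action of $z^{n}$, and Lemma \ref{supp} applies.
\end{proof}

\begin{lemma}
$S$ has no faithful complete recursion.
\end{lemma}

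\begin{proof}
Consider any complete recursion for $S$, on an alphabet $Y$. The idempotent $e_{G}$ need not act as the identity; let $Y_{0}$ be the set of letters which it fixes. The group $G$ permutes $Y_{0}$. Let $G_{0}$ be the kernel of this action and $m=[G:G_{0}]$.

Fix $y\in Y_{0}$. By (\ref{rec}), the map $f:g\mapsto g_{y}$ is a homomorphism from $G_{0}$ into $S$. Its image is a subgroup of $S$, so it lies in $G$ or in $H$. Let $g\in N\cap G_{0}$; then $ge_{H}=e_{H}$. Because the recursion is complete, the state $(e_{H})_{y}$ is defined, and (\ref{rec}) gives
\begin{equation*}
g_{y}\,(e_{H})_{y}=(e_{H})_{y}.
\end{equation*}
Apply the homomorphism $s\mapsto se_{H}$ and cancel in the group $H$. We obtain $g_{y}e_{H}=e_{H}$, that is, $g_{y}\in N\cup \{e_{H}\}$. Since $mA\leq N\cap G_{0}$, one of the following holds.

(i) $G_{0}^{f}\leq H$, and $g_{y}=e_{H}=(e_{G})_{y}$ for all $g\in mA$.

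(ii) $G_{0}^{f}\leq G$ and $(N\cap G_{0})^{f}\leq N$. Then $(e_{G})_{y}=e_{G}$, and by Lemma \ref{rigid} we have $g_{y}\in mA$ for all $g\in mA$.

We prove by induction on $n$ that every $g\in mA$ acts on the words of length $n$ as $e_{G}$ does. This is clear for $n=0$. As $g=e_{G}g$, it suffices for the inductive step to show that $g$ fixes each word $yv$ which is fixed by $e_{G}$. For such a word, $y\in Y_{0}$ and $(e_{G})_{y}$ fixes $v$. So $g_{y}$ fixes $v$: in case (i) because $g_{y}=(e_{G})_{y}$, and in case (ii) by induction. Also $g$ fixes $y$, and hence it fixes $yv$.

All elements of the infinite group $mA$ therefore induce the same map on $Y^{\ast }$.
\end{proof}

Together with Lemmas \ref{aut} and \ref{zero}, this proves Theorem 1.

\section{Proof of Theorem 2}

Let $S_{1},S_{2}$ have faithful recursions on disjoint alphabets $Y_{1},Y_{2}$. By Lemma \ref{hom}, we may assume that neither semigroup contains an idempotent. Every element of $P=S_{1}\star S_{2}$ is uniquely a product $w=s_{1}s_{2}\cdots s_{n}$ of \textit{blocks} $s_{j}\in S_{1}\cup S_{2}$, with consecutive blocks in different factors.

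The difficulty is to reach an arbitrary block with a finite alphabet. A homomorphism between the factors allows a block to be absorbed by its neighbours. This moves the later blocks towards the front, much as the coordinates of an infinite direct sum are moved in \cite[Theorem 2]{DS}. We have no such homomorphism, and will instead use the earlier blocks as switches which give access to the later ones.

For $s\in S_{i}$, let $\overline{s}$ and $\widehat{s}$ be the partial maps induced by $s$ on $Y_{i}$ and on $Y_{i}\cup Y_{i}^{2}$ respectively. The maps $\widehat{s}$ form a finite semigroup $\widehat{S}_{i}$, and we regard $\widehat{S}_{1}$ and $\widehat{S}_{2}$ as disjoint. Fix a total order on the finite set of partial maps of $Y_{i}$. Give $s$ the \textit{colour} $1$ if $\overline{s_{y}}>\overline{s}$ for some $y\in Y_{i}$ at which $s$ is defined, and the colour $0$ otherwise. The colour depends only on $\widehat{s}$, so the elements of $\widehat{S}_{i}$ are coloured as well.

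\begin{lemma}
\label{colour}
Every $s\in S_{i}$ has a state of colour $0$ and a state of colour $1$.
\end{lemma}

\begin{proof}
A state $r$ of $s$ with $\overline{r}$ maximal has colour $0$. Suppose that all states of $s$ have colour $0$, and now choose a state $r$ with $\overline{r}$ minimal. By induction on the length of $v$, every state $r_{v}$ satisfies $\overline{r_{v}}=\overline{r}$. So $r$ acts on words by applying $\overline{r}$ to each letter. By faithfulness, $r$ generates a finite semigroup. This contains an idempotent, contrary to our assumption.
\end{proof}

We now define a recursion for $P$. The use of marked letters to detect the end of a block is taken from \cite{BC2} and \cite{BWW}. Put $Y=Y_{1}\cup Y_{2}$, and let $Z$ be the finite alphabet of symbols
\begin{equation*}
y,\qquad \dot{y},\qquad [y],\qquad [y,\mu ]\qquad (y\in Y,\ \mu \in \widehat{S}_{1}\cup \widehat{S}_{2}).
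\end{equation*}
For $s\in S_{i}$, define
\begin{equation*}
\begin{array}{lll}
s:y\mapsto (y^{s},s_{y}) & & \text{if }y\in Y_{i}, \\
s:y\mapsto (\dot{y},s) & & \text{if }y\in Y_{3-i}, \\
s:\dot{y}\mapsto (\dot{y},s), & & \\
s:[y]\mapsto ([y,\widehat{s}\,],s), & & \\
s:[y,\mu ]\mapsto ([y,\mu \widehat{s}\,],s) & & \text{if }\mu \in \widehat{S}_{i}.
\end{array}
\end{equation*}
The first line is the given recursion, and is undefined where that is. It remains to treat the letters $[y,\mu ]$ with $\mu \in \widehat{S}_{3-i}$. At such a letter, $s$ has the same image and state as at $[y]$ if $\mu $ has colour $0$, and the same image and state as at $y$ if $\mu $ has colour $1$.

For $s,s'\in S_{i}$, the rules (\ref{rec}) hold at the letters in the five displayed lines, since $\widehat{ss'}=\widehat{s}\,\widehat{s'}$. They then hold at the remaining letters too, because each of these is treated by all of $S_{i}$ as one fixed letter of the earlier kinds. So we have homomorphisms $S_{i}\rightarrow W(Z,P)$, and hence a recursion for $P$.

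This recursion is complete if the given ones are. The states of an element of $S_{i}$ are the same as before, so the union of finite state-closed generating sets of $S_{1}$ and $S_{2}$ is such a set for $P$. Only faithfulness remains to be proved.

Say that position $j$ is \textit{exposed} in $w=s_{1}\cdots s_{n}$ if $j=1$, or if $2\leq j\leq n+1$ and the colours of $s_{1},\ldots ,s_{j-1}$ are $0,\ldots ,0,1$. For $v=y_{1}\cdots y_{l}\in Y^{\ast }$, put
\begin{equation*}
v^{(1)}=v,\qquad v^{(j)}=[y_{1}]\cdots [y_{l}]\quad (j\geq 2).
\end{equation*}

\begin{lemma}
\label{expose}
Let $j\leq n$ be exposed in $w=s_{1}\cdots s_{n}$, let $s_{j}\in S_{i}$ and let $v\in Y_{i}^{\ast }$. Then $w$ is defined at $v^{(j)}$ if and only if $s_{j}$ is defined at $v$. In that case the image of $v^{(j)}$ is $v^{s_{j}}$, with all letters dotted if $j<n$, and the state of $w$ at $v^{(j)}$ is
\begin{equation*}
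s_{1}\cdots s_{j-1}\,(s_{j})_{v}\,s_{j+1}\cdots s_{n}.
\end{equation*}
\end{lemma}

\begin{proof}
First let $v$ be a letter $y$. If $j\geq 2$, the first $j-1$ blocks carry $[y]$ successively to $[y,\widehat{s}_{1}],\ldots ,[y,\widehat{s}_{j-1}]$, and each is its own state. As $s_{j-1}$ has colour $1$, the block $s_{j}$ then acts as it does at $y$. If $j=1$, it acts at $y$ directly. The next block, if there is one, dots the letter $y^{s_{j}}$, and all blocks after $s_{j}$ are their own states. Position $j$ is still exposed in the resulting state of $w$, so the general case follows by induction on the length of $v$.
\end{proof}

Thus a block can be changed when the one before it has colour $1$ and all earlier ones have colour $0$. This is the rule of the classical Chinese rings puzzle, and the next proof follows the usual recursive solution of that puzzle.

\begin{lemma}
\label{rings}
Let $s_{1},\ldots ,s_{k}$ be consecutive blocks and let $c_{1},\ldots ,c_{k}\in \{0,1\}$. There exist a word $\omega \in Z^{\ast }$ and, for each $j\leq k$, a state $r_{j}$ of $s_{j}$ of colour $c_{j}$, with the following property. For every $w=s_{1}\cdots s_{k}s_{k+1}\cdots s_{n}$ which begins with these blocks, where $n\geq k$, the state $w_{\omega }$ is defined and
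\begin{equation*}
w_{\omega }=r_{1}\cdots r_{k}\,s_{k+1}\cdots s_{n}.
\end{equation*}
\end{lemma}

\begin{proof}
We use induction on $k$, taking $\omega $ empty for $k=0$. Let $k\geq 1$. By induction, there is a word $\omega _{1}$ which changes only the first $k-1$ blocks and exposes position $k$. By Lemma \ref{colour}, some state $r_{k}=(s_{k})_{v}$ has colour $c_{k}$. By Lemma \ref{expose}, the word $v^{(k)}$ replaces $s_{k}$ by $r_{k}$ and changes no other block. By induction again, there is a word $\omega _{2}$ which gives the first $k-1$ blocks the colours $c_{1},\ldots ,c_{k-1}$ and changes no other block. The word $\omega =\omega _{1}v^{(k)}\omega _{2}$ does not depend on $s_{k+1},\ldots ,s_{n}$, and it has the required property.
\end{proof}

\begin{lemma}
The recursion for $P$ on $Z$ is faithful.
\end{lemma}

\begin{proof}
Suppose that distinct elements $w=s_{1}\cdots s_{n}$ and $w'=s'_{1}\cdots s'_{n'}$ induce the same partial map, where $n\geq n'$. Let $k$ be the number of initial blocks which they have in common; then $k<n$. The states of $w$ and $w'$ at any word where they are defined also induce the same partial map. So by Lemma \ref{rings}, applied to the common blocks, we may assume that position $k+1$ is exposed in both. Let $s_{k+1}\in S_{i}$. There are three cases.

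(1) $n'=k$. Then $k\geq 1$. For $y\in Y_{i}$, the element $w'$ sends $[y]$ to $[y,\widehat{s}_{k}]$. By Lemma \ref{expose}, the image of $[y]$ under $w$ is undefined or is a letter without brackets.

(2) $n'>k$ and $s'_{k+1}\in S_{i}$. The distinct elements $s_{k+1}$ and $s'_{k+1}$ act differently on some $v\in Y_{i}^{\ast }$. By Lemma \ref{expose}, $w$ and $w'$ act differently on $v^{(k+1)}$, even when dots are ignored.

(3) $n'>k$ and $s'_{k+1}\in S_{3-i}$. Then $k=0$. As $s_{1}$ is not an idempotent, there is a word $v\in Y_{i}^{\ast }$ such that $v^{s_{1}}$ is undefined or differs from $v$. The element $w'$ merely dots the letters of $v$, whereas the image of $v$ under $w$ is undefined or is $v^{s_{1}}$ up to dots.

Each case is contradictory.
\end{proof}

This proves Theorem 2. We close with the promised pair of semigroups. The idea of comparing a semigroup with its opposite comes from \cite{BWW}, where it yields a residually finite pair.

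\begin{proposition}
The semigroups
\begin{equation*}
U=\langle a_{1},a_{2},b_{1},b_{2}\mid a_{i}b_{j}=a_{i}\rangle ,\qquad V=\langle a_{1},a_{2},b_{1},b_{2}\mid b_{j}a_{i}=a_{i}\rangle ,
\end{equation*}
where $i,j\in \{1,2\}$, are automaton semigroups. There is no homomorphism from either one to the other.
\end{proposition}

\begin{proof}
Every element of $U$ has the form $\mathbf{ba}$, and every element of $V$ has the form $\mathbf{ab}$, where $\mathbf{a}\in \{a_{1},a_{2}\}^{\ast }$ and $\mathbf{b}\in \{b_{1},b_{2}\}^{\ast }$ are not both empty. We use the standard automaton $c_{i}:j\mapsto (i,c_{j})$ on $\{1,2\}$ for the free semigroup \cite{Cain}. Its state $c_{i}$ prefixes $i$ to a non-empty word and deletes the last letter. So distinct words in $c_{1},c_{2}$, including the empty one, act differently.

Take the alphabet $\{1,2\}\cup \{1,2\}^{2}$. On $\{1,2\}$, define for both semigroups
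\begin{equation*}
a_{i}:j\mapsto (i,a_{j}),\qquad b_{i}:j\mapsto (j,b_{i}).
\end{equation*}
On $\{1,2\}^{2}$, define for $U$
\begin{equation*}
a_{i}:(j,l)\mapsto ((j,2),a_{i}),\quad b_{i}:(j,1)\mapsto ((i,1),b_{j}),\quad b_{i}:(j,2)\mapsto ((j,2),b_{i}),
\end{equation*}
and for $V$
\begin{equation*}
a_{i}:(j,l)\mapsto ((l,l),a_{i}),\qquad b_{i}:(j,l)\mapsto ((i,l),b_{j}).
\end{equation*}
These assignments satisfy the defining relations. So they give complete recursions in which the generating sets are state-closed.

The action on words over $\{1,2\}$ determines $\mathbf{a}$. Now consider words in the letters $(j,1)$ for $U$, and words in the letters $(j,j)$ for $V$. On the first coordinates of such words, the element acts as $\mathbf{b}$ does in the standard automaton, and this determines $\mathbf{b}$. Hence the normal forms are unique and the recursions are faithful.

The equation $ss'=s'$ has no solution in $U$. Indeed, the relations preserve the number of letters $a_{i}$, so $s$ would be a non-empty word in $b_{1},b_{2}$. The normal form of $ss'$ would then be longer than that of $s'$. Since $b_{1}a_{1}=a_{1}$ in $V$, there is no homomorphism $V\rightarrow U$. As $V$ is the opposite semigroup of $U$, there is none $U\rightarrow V$ either.
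\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} L. Bartholdi and Z. \v{S}uni\'{c}, Some solvable automaton groups, Contemp. Math. 394 (2006), 11--29.

\bibitem{BC1} T. Brough and A. J. Cain, Automaton semigroup constructions, Semigroup Forum 90 (2015), 763--774.

\bibitem{BC2} T. Brough and A. J. Cain, Automaton semigroups: new constructions results and examples of non-automaton semigroups, Theoret. Comput. Sci. 674 (2017), 1--15.

\bibitem{BWW} T. Macalister Brough, J. Ph. W\"{a}chter and J. Welker, Preserving self-similarity in free products of semigroups, arXiv:2003.12810.

\bibitem{Cain} A. J. Cain, Automaton semigroups, Theoret. Comput. Sci. 410 (2009), 5022--5038.

\bibitem{DRW} D. D'Angeli, E. Rodaro and J. Ph. W\"{a}chter, On the structure theory of partial automaton semigroups, Semigroup Forum 101 (2020), 51--76.

\bibitem{DSS} A. C. Dantas, T. M. G. Santos and S. N. Sidki, Intransitive self-similar groups, J. Algebra 567 (2021), 564--581; arXiv:2004.08941.

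\bibitem{DS} A. C. Dantas and S. N. Sidki, On self-similarity of wreath products of abelian groups, Groups Geom. Dyn. 12 (2018), 1061--1068; arXiv:1610.08994.

\bibitem{Nek} V. Nekrashevych, Self-similar groups, Math. Surveys Monogr. 117, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{RW} E. Rodaro and J. Ph. W\"{a}chter, The self-similarity of free semigroups and groups, arXiv:2205.10248.

\end{thebibliography}

\end{document}
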